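\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder={0 0 0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\scart}{\mathsf{SCA}\mbox{-}\mathsf{RT}}
\newcommand{\cart}{\mathsf{CA}\mbox{-}\mathsf{RT}}
\newcommand{\arithrt}{\mathsf{ARITH}\mbox{-}\mathsf{SCA}\mbox{-}\mathsf{RT}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
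\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\DeclareMathOperator{\tp}{tp}

\title{Ramsey-like theorems and ultrafilters on finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Ramsey's theorem, a finite coloring of $[\omega]^n$ is constant on the $n$-subsets of some infinite set. If the infinite set is only required to avoid some finite patterns, one obtains the \emph{Ramsey-like} theorems. Patey determined which of them admit cone avoidance and which admit strong cone avoidance. His proof rests on the matching upper and lower bounds of Cholak and Patey for the thin set theorems.

We give a short direct proof of the full classification. It follows the ultrafilter proof of Ramsey's theorem, with finite blocks in the place of points, and its only outside ingredient is the cone avoidance basis theorem for $\Pi^0_1$ classes. The Catalan upper bound for thin sets becomes a corollary.
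\end{abstract}

\maketitle

Ramsey's theorem provides an infinite monochromatic set for each finite coloring of $[\omega]^n$, the collection of $n$-element subsets of~$\omega$. One may ask whether such a set can be chosen so as not to compute a given non-computable set. This property is called \emph{cone avoidance} when it holds for the computable colorings, and \emph{strong cone avoidance} when it holds for all colorings. Patey~\cite{Patey} settled both questions at once for a large family of weakenings of Ramsey's theorem, the \emph{Ramsey-like} theorems. He introduced two statements, $\scart^n_k$ and $\cart^n_k$, and showed that a Ramsey-like theorem admits strong cone avoidance exactly when it is a weakening of the first, and cone avoidance exactly when it is a weakening of the second. Most of the difficulty of his proof is contained in an earlier paper of Cholak and Patey~\cite{CP}.

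In this article, we prove Patey's classification without using any result of~\cite{Patey} or~\cite{CP}. The idea is to deal with the computations before looking at the coloring. We first build a sequence of families of finite sets, such that every set including a member of each family has an infinite cone avoiding subset. What remains is a combinatorial task: to pick one block from each family so that the coloring is well behaved on the union of the blocks. An ultrafilter on the finite sets makes this choice.

Section~\ref{sect:survey} recalls the classification and discusses earlier work. Section~\ref{sect:proof} contains the whole proof. In Section~\ref{sect:variants}, the same lemmas yield Patey's criteria for promise problems and for non-arithmetical cones. Section~\ref{sect:applications} derives the Catalan bound, and Section~\ref{sect:questions} ends with a question on the method.

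\section{A short survey on cone avoidance}\label{sect:survey}

\subsection{Cone avoidance and thin sets}
We regard a theorem as a \emph{problem}, with instances and solutions.

\begin{definition}
A problem admits \emph{strong cone avoidance} if, whenever $C \not\leq_T Z$, each instance has a solution $H$ with $C \not\leq_T Z \oplus H$. It admits \emph{cone avoidance} if this holds for the $Z$-computable instances.
\end{definition}

Ramsey's theorem admits cone avoidance for pairs, by Seetapun~\cite{SS}, but not for triples, by Jockusch~\cite{Jockusch}. For singletons it admits strong cone avoidance, by Dzhafarov and Jockusch~\cite{DJ}. The thin set theorem $\rt^n_{<\infty,\ell}$ asks only for an infinite set whose $n$-subsets take at most $\ell$ colors. Wang~\cite{Wang} showed that it admits strong cone avoidance when $\ell$ is large enough, and Cholak and Patey~\cite{CP} identified the least such $\ell$ as the $n$th Catalan number.

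The one result we take for granted in Section~\ref{sect:proof} is the cone avoidance basis theorem.

\begin{theorem}[Jockusch and Soare~\cite{JS}]\label{thm:basis}
Suppose that $B$ computes none of the sets $C_0, C_1, \dots$ Then every non-empty $\Pi^0_1(B)$ subclass of $k^\omega$ has a member $g$ such that $B \oplus g$ computes none of them.
\end{theorem}

\subsection{The classification}
The definitions of this subsection come from~\cite{Patey,CP}. Fix $n, k \geq 1$. A \emph{pattern} is a finite conjunction of conditions $\mathtt{f}(\{x_i : i \in I\}) = v$, with $I \in [\omega]^n$ and $v < k$. Given $f : [\omega]^n \to k$, a set $\{a_0 < \dots < a_{r-1}\}$ \emph{$f$-satisfies} the pattern if these conditions hold for $\mathtt{f} = f$ and $x_i = a_i$. A set \emph{$f$-avoids} a collection $W$ of patterns if none of its finite subsets $f$-satisfies a member of~$W$. The \emph{Ramsey-like} problem $\rt^n_k(W)$ asks, given $f : [\omega]^n \to k$, for an infinite set which $f$-avoids~$W$. For problems with the same instances, $\mathsf{P} \leq_{id} \mathsf{Q}$ means that every $\mathsf{Q}$-solution to an instance is also a $\mathsf{P}$-solution to it.

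A \emph{relative left-c.e.\ function} $\rho : \omega \to \omega \cup \{\omega\}$ is the pointwise supremum of a specified sequence $\rho_0 \leq \rho_1 \leq \cdots$ of functions from $\omega$ to~$\omega$. No effectiveness is required. We write $\rho_\omega = \rho$, and $H^+ = H \cup \{\omega\}$ for $H \subseteq \omega$.

\begin{definition}
Such a function $\rho$ is \emph{strongly increasing} if each $\rho_s$ is non-decreasing, and $\rho_{s+1}(x) > \rho_s(x)$ implies $\rho_{s+1}(y) > s$ for all $y > x$. A set $H \subseteq \omega$ is then \emph{strongly $\rho$-transitive} if for all $w < x < y < z$ in $H^+$,
\begin{equation}\label{eq:T}
\rho_z(w) > x \ \text{ and } \ \rho_z(x) > y \quad\Longrightarrow\quad \rho_z(w) > y. \tag{T}
\end{equation}
\end{definition}

The converse of~\eqref{eq:T} always holds, by monotonicity. In~\cite{Patey}, the case $z = \omega$ is stated separately and called $\rho$-transitivity. A strongly increasing $\rho$ also satisfies, for all $w < x < y < z \leq \omega$,
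\begin{equation}\label{eq:I}
\rho_y(w) \leq x < \rho_z(w) \quad\Longrightarrow\quad \rho_z(x) > y. \tag{I}
\end{equation}
Indeed, $\rho_{s+1}(w) > \rho_s(w)$ for some $s \in [y,z)$, and then $\rho_z(x) \geq \rho_{s+1}(x) > s \geq y$.

For $D = \{x_0 < \dots < x_{n-1}\} \subseteq \omega$, let $\Pcal_n(\rho, D)$ be the graph on $\{0, \dots, n-1\}$ whose edges are the pairs $\{p,q\}$ with $p+1 < q$ and $\rho_{x_q}(x_p) > x_{p+1}$. The graph $\Lcal_n(\rho, D)$ has in addition the edges $\{p,p+1\}$ such that $\rho(x_p) \leq x_{p+1}$.

\begin{statement}
$\scart^n_k$: Given $f : [\omega]^n \to k$, there are a strongly increasing~$\rho$, an infinite strongly $\rho$-transitive set~$H$, and a map $\chi$ from the graphs on $\{0, \dots, n-1\}$ to~$k$, such that $f(D) = \chi(\Lcal_n(\rho, D))$ for all $D \in [H]^n$. The solution is the set~$H$.

$\cart^n_k$: The same statement, with $\Pcal_n$ in the place of~$\Lcal_n$.
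\end{statement}

\begin{theorem}[Patey~\cite{Patey}]\label{thm:main}
Let $n, k \geq 1$ and let $W$ be a collection of patterns.
\begin{itemize}
\item[(a)] $\scart^n_k$ admits strong cone avoidance, and $\rt^n_k(W)$ admits strong cone avoidance if and only if $\rt^n_k(W) \leq_{id} \scart^n_k$.
\item[(b)] $\cart^n_k$ admits cone avoidance, and $\rt^n_k(W)$ admits cone avoidance if and only if $\rt^n_k(W) \leq_{id} \cart^n_k$.
\end{itemize}
\end{theorem}

In particular there is a strongest Ramsey-like problem with strong cone avoidance: forbid every pattern which all solutions of $\scart^n_k$ avoid. The same goes for cone avoidance and $\cart^n_k$.

\begin{remark}
In~\cite{Patey}, $\chi$ is defined only on the \emph{largeness graphs}, and for $\cart^n_k$ only on those with no edge $\{p,p+1\}$. This changes nothing, because no other graph occurs. Writing $\sim$ for adjacency, a largeness graph is one in which, for all vertices in range,
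\begin{itemize}
\item[(a)] $i \sim i+1$ implies $i \not\sim j$ for $j > i+1$;
\item[(b)] $i \not\sim i+1$ and $j \sim j+1$ imply $i \sim j+1$, for $i < j$;
\item[(c)] $i \sim j$ implies $i \sim j+1$, for $i+1 < j$;
\item[(d)] $i \not\sim j$ and $i \sim l$ imply $j-1 \sim l$, for $i+1 < j < l$.
\end{itemize}
For our graphs, (a) and (c) hold by monotonicity. With monotonicity, (b) follows from~\eqref{eq:I} applied to $x_i, x_{i+1}, x_{j+1}, \omega$, and (d) from~\eqref{eq:I} applied to $x_i, x_{i+1}, x_j, x_l$.
\end{remark}

\subsection{The earlier proof, and the sources of ours}
The proof in~\cite{Patey}, the only one we know of, is indirect. It pairs $f$ with the coloring $D \mapsto \Lcal_n(\mu, D)$, for a suitable modulus~$\mu$, and finds a cone avoiding set on which the pair takes at most a Catalan number of values. The second coordinate already takes that many values, so it determines the first. This uses four results of~\cite{CP}: the upper bound for thin sets (Theorem~4.18), the lower bound (Theorem~3.17), the enumeration of largeness graphs (Lemma~3.16), and a separate avoidance theorem for transitivity (Corollary~5.5 and Theorem~5.11). It also changes the oracle to make $C$ a $\Delta^0_2$ set. Our proof involves no counting and no such change of oracle, and transitivity comes from the shape of the blocks.

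Several of our ingredients are borrowed. The use of a left-c.e.\ modulus is from~\cite{CP,Patey}. Lemma~\ref{lem:copy} is a form of the lower bound of~\cite{CP}, and we deduce maximality from it as Patey does. Splittings go back to Spector~\cite{Spector}, and compactness over all colorings to the proofs of Seetapun's theorem~\cite{SS,DJ}. The closest precedent for Lemma~\ref{lem:split} is the work of Monin and Patey~\cite{MP}, who proved the pigeonhole case by showing that every \emph{partition generic} set has a cone avoiding subset. Our use of hyperimmunity resembles the case of co-hyperimmune sets, due to Hirschfeldt et al.~\cite{HJKLS}. The induction, from arbitrary colorings of $n$-tuples to computable colorings of $(n+1)$-tuples, is Wang's~\cite{Wang}, and builds on the limit colorings of Cholak, Jockusch and Slaman~\cite{CJS}. Ultrafilter proofs of Ramsey's theorem are classical, see~\cite{FB}. What we add is the separation of the argument into Lemmas~\ref{lem:split}, \ref{lem:compact} and~\ref{lem:ultra}, which produces the canonical form of the coloring directly.

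\section{Ramsey-like theorems}\label{sect:proof}

We write $E < F$ if every element of $E$ is below every element of~$F$. By convention, a computation $\Phi_e^{A \oplus F}(x)$ with $F$ finite converges only if it asks no question about $F$ beyond $\max F$.

\subsection{Types and good sets}
It is convenient to replace the graphs by an invariant which passes to subsets.

\begin{definition}
Let $\rho$ be strongly increasing. The \emph{type} $\tp_\rho(D)$ of a set $D = \{x_0 < \dots < x_{r-1}\} \subseteq \omega^+$ consists of its size $r$ and the set of triples $i < j < l < r$ such that $\rho_{x_l}(x_i) > x_j$.
\end{definition}

\begin{lemma}\label{lem:graphs}
For $D \in [\omega]^n$, the type $\tp_\rho(D)$ determines $\Pcal_n(\rho, D)$, and $\tp_\rho(D^+)$ determines $\Lcal_n(\rho, D)$, by rules independent of~$\rho$. If $D$ is strongly $\rho$-transitive, each graph in turn determines the corresponding type.
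\end{lemma}
\begin{proof}
The first claim is immediate. For the second, let $x_i < x_j < z$ be in $D^+$. By~\eqref{eq:T} and its converse, $\rho_z(x_i) > x_j$ if and only if $\rho_z(x_p) > x_{p+1}$ for all $p \in [i,j)$. The graph $\Pcal_n(\rho, D)$ records the latter conditions for $z \in D$, and $\Lcal_n(\rho, D)$ records them for $z \in D^+$.
\end{proof}

From now on, fix sets $C \not\leq_T Z$ and a $Z$-computable enumeration of the jump~$Z'$. Let $\mu_s(x)$ be the last stage $t \leq s$ at which a number below $x$ enters~$Z'$, or $0$ if there is none. The limit $\mu$ takes finite values. It is strongly increasing, since $\mu_{s+1}(x) > \mu_s(x)$ gives $\mu_{s+1}(y) = s+1$ for all $y > x$. We write $\tp$ for $\tp_\mu$. The map $\tp$ is $Z$-computable on the finite sets $D \subseteq \omega$, and
\begin{equation}\label{eq:limit}
\tp(D \cup \{z\}) = \tp(D^+) \quad \text{for all sufficiently large } z \in \omega.
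\end{equation}

We shall avoid the cones above $C$ and above $Z'$ simultaneously.

\begin{definition}
A set $A$ is \emph{safe} if it computes~$Z$, but neither $C$ nor~$Z'$. Given a safe set~$A$, a set $X$ is \emph{$A$-good} if it is infinite and $A \oplus X$ is safe. A finite set $E \subseteq \omega$ is \emph{small} if $y < \mu(x)$ for all $x < y$ in~$E$.
\end{definition}

Note that $Z$ is safe, and that an $A$-good set remains so when finitely many elements are removed.

\begin{lemma}\label{lem:easy}
Let $A$ be safe.
\begin{itemize}
\item[(a)] For every $A$-computable function $b$, there is an $x$ such that all subsets of $[x, b(x)]$ are small.
\item[(b)] Let $H$ be $A$-good and let $R$ be an $A$-decidable property of finite sets. Suppose that for each finite $D \subseteq H$, the set $D \cup \{z\}$ has $R$ for all large $z \in H$. Then $H$ has an $A$-good subset whose non-empty finite subsets all have~$R$.
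\end{itemize}
\end{lemma}
\begin{proof}
(a) If $b(x) \geq \mu(x)$ for all~$x$, then $A$ computes~$Z'$. So $b(x) < \mu(x)$ for some~$x$, and this $x$ works since $\mu$ is non-decreasing.

(b) Having chosen a finite set $F \subseteq H$, add the least $z \in H$ above $F$ such that $D \cup \{z\}$ has $R$ for every $D \subseteq F$. This process is $A \oplus H$-computable.
\end{proof}

\subsection{Avoiding non-computable cones}
In this subsection, a \emph{coloring} is a function from the finite subsets of $\omega$ to a finite set. A coloring $h$ is \emph{$n$-canonical} on a set $Y$ if, among the sets $D \subseteq Y$ of size at most~$n$, the color $h(D)$ depends only on $\tp(D)$. We prove the following by induction on~$n$.

\begin{itemize}
\item[$(\star_n)$] If $A$ is safe, $X$ is an infinite $A$-computable set and $g$ is an $A$-computable coloring, then $g$ is $n$-canonical on some $A$-good subset of~$X$.
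\end{itemize}

The first lemma contains all the diagonalization, and does not mention colorings.

\begin{lemma}\label{lem:split}
Let $A$ be safe and $X$ be $A$-good. There are $A$-good sets $X = X_0 \supseteq X_1 \supseteq \cdots$ and families $\Scal_0 \supseteq \Scal_1 \supseteq \cdots$ such that
\begin{itemize}
\item[(a)] $\Scal_j$ is an $A \oplus X_j$-c.e.\ family of non-empty finite subsets of $X_j \setminus [0,j)$, and every $A$-good subset of $X_j$ includes a member of~$\Scal_j$;
\item[(b)] every set which includes a member of each $\Scal_j$ has an $A$-good subset.
\end{itemize}
\end{lemma}
\begin{proof}
List as $p_0, p_1, \dots$ the pairs $(F,e)$ of a finite set and an index. A set $Y$ \emph{splits} $(F,e)$ if there are an $x$ and non-empty finite sets $E_0, E_1 \subseteq Y$, both above~$F$, such that
\[
\Phi_e^{A \oplus (F \cup E_0)}(x){\downarrow} \neq \Phi_e^{A \oplus (F \cup E_1)}(x){\downarrow}.
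\]
If some $A$-good subset of $X_i$ does not split~$p_i$, let $X_{i+1}$ be such a subset. Otherwise let $X_{i+1} = X_i$ and call $i$ \emph{active}. Let $\Scal_j$ consist of the non-empty finite subsets of $X_j \setminus [0,j)$ which split $p_i$ for every active $i < j$. These families decrease, and $\Scal_j$ is $A \oplus X_j$-c.e. If $Y \subseteq X_j$ is $A$-good, then $Y \setminus [0,j)$ splits $p_i$ for every active $i < j$, and so does a large enough finite part of it. This proves~(a).

For (b), let $Y$ include a member of each~$\Scal_j$. We build $H \subseteq Y$ by initial segments $\emptyset = F_0 \subsetneq F_1 \subsetneq \cdots$. Step $s$ ensures $\Phi_e^{A \oplus H} \neq B$, where $(e,B)$ is the $s$th element of $\omega \times \{C, Z'\}$. Let $p_i = (F_s, e)$. Take $j$ larger than~$i$, than all elements of~$F_s$, and than the values of $j$ used at earlier steps. Pick $E \in \Scal_j$ with $E \subseteq Y$.

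If $i$ is active, then $E$ splits~$p_i$. Hence there are an $x$ and a non-empty $E' \subseteq E$ such that $\Phi_e^{A \oplus (F_s \cup E')}(x){\downarrow} \neq B(x)$. Let $F_{s+1} = F_s \cup E'$.

If $i$ is not active, let $F_{s+1} = F_s \cup E$. Everything added from this step on lies in $X_{i+1}$, which does not split~$p_i$. Suppose that $\Phi_e^{A \oplus H}$ is total. Then its value at $x$ is found by searching for any non-empty finite $E' \subseteq X_{i+1}$ above $F_s$ such that $\Phi_e^{A \oplus (F_s \cup E')}(x)$ converges. So it is computable in the safe set $A \oplus X_{i+1}$, and differs from~$B$.
\end{proof}

The second lemma passes from computable colorings to arbitrary ones.

\begin{lemma}\label{lem:compact}
Assume $(\star_n)$, and let $\Scal_j$ be one of the families of Lemma~\ref{lem:split}. Every coloring is $n$-canonical on some small member of~$\Scal_j$.
\end{lemma}
\begin{proof}
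Fix the finite set of colors. For each~$x$, let $\Ccal_x$ be the class of colorings which are $n$-canonical on no $E \in \Scal_j$ with $\min E \geq x$. It is a $\Pi^0_1(A \oplus X_j)$ class, uniformly in~$x$.

Suppose that $\Ccal_x \neq \emptyset$. By Theorem~\ref{thm:basis}, it has a member $g$ such that $A \oplus X_j \oplus g$ is safe. By $(\star_n)$ for this oracle, $g$ is $n$-canonical on an $A$-good subset of $X_j \setminus [0,x)$. That subset includes a member of~$\Scal_j$, contradicting $g \in \Ccal_x$.

So every $\Ccal_x$ is empty. By compactness, finitely many members of $\Scal_j$ witness this, and $A \oplus X_j$ can search for them. It thus computes a bound $b(x)$ such that every coloring is $n$-canonical on some member of $\Scal_j$ included in $[x, b(x)]$. Apply Lemma~\ref{lem:easy}(a) to $A \oplus X_j$ and~$b$.
\end{proof}

The third lemma is purely combinatorial. Given finite sets $E_0 < E_1 < \cdots$, the \emph{pieces} of a finite set $D \subseteq \bigcup_j E_j$ are the non-empty intersections $D \cap E_j$. Its \emph{profile} is the sequence of the types of its pieces, from left to right.

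\begin{lemma}\label{lem:ultra}
Let $\Tcal_0 \supseteq \Tcal_1 \supseteq \cdots$ be families of non-empty finite sets, with $\min E \geq j$ for $E \in \Tcal_j$. Suppose that for each~$j$, every coloring is $n$-canonical on some member of~$\Tcal_j$. Then for every coloring $f$ there are $E_0 < E_1 < \cdots$, with $E_j \in \Tcal_j$ and $\mu(\max E_j) \leq \min E_{j+1}$, satisfying the following. Among the sets $D \subseteq \bigcup_j E_j$ with at most $n+1$ pieces, each of size at most~$n$, the color $f(D)$ depends only on the profile of~$D$.
\end{lemma}
\begin{proof}
Consider the families $\Tcal_j$, together with the families $\{E : h \text{ is $n$-canonical on } E\}$ for all colorings~$h$. Any finitely many of them have a common member, by the hypothesis applied to a product coloring. Let $\Ucal$ be an ultrafilter on the set of finite subsets of $\omega$ which contains them all.

There are finitely many types of size at most~$n$. So for each coloring $h$ we can fix a map $\hat h$ from these types to colors such that, for $\Ucal$-almost every~$E$, we have $h(D) = \hat h(\tp(D))$ for all $D \subseteq E$ of size at most~$n$. For each finite sequence $\sigma$ of such types, define a coloring $f_\sigma$ by recursion on the length of~$\sigma$:
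\[
f_{\langle\rangle} = f, \qquad f_{\tau^\frown\sigma}(F) = \hat h(\tau), \quad \text{where $h$ is the coloring } D \mapsto f_\sigma(F \cup D).
\]
Thus, for fixed $F$ and $\sigma$, $\Ucal$-almost every $E$ satisfies
\begin{equation}\label{eq:step}
f_\sigma(F \cup D) = f_{\tp(D)^\frown\sigma}(F) \quad \text{for all $D \subseteq E$ of size at most $n$}.
\end{equation}
Choose the sets $E_j \in \Tcal_j$ in turn. Take $E_j$ above $\max E_{j-1}$ and $\mu(\max E_{j-1})$ if $j > 0$, and satisfying~\eqref{eq:step} for all $F \subseteq \bigcup_{i<j} E_i$ and all $\sigma$ of length at most~$n$. These are finitely many conditions, each true of $\Ucal$-almost every set, so the choice is possible.

Let $D$ be as in the statement, with pieces $D_1 < \dots < D_r$ of types $\tau_1, \dots, \tau_r$. Removing the pieces from the right by~\eqref{eq:step}, we get
\[
f(D) = f_{\langle \tau_r \rangle}(D_1 \cup \dots \cup D_{r-1}) = \dots = f_{\langle \tau_1, \dots, \tau_r \rangle}(\emptyset). \qedhere
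\]
\end{proof}

\begin{proposition}\label{prop:canonical}
Assume $(\star_n)$, where $n \geq 1$. Let $A$ be safe, $X$ be $A$-good, and $f$ be any coloring. There is an $A$-good, strongly $\mu$-transitive set $H \subseteq X$ such that, for $D \subseteq H$ of size at most~$n$,
\begin{itemize}
\item[(a)] $f(D)$ depends only on $\tp(D^+)$;
\item[(b)] $\lim_{z \in H} f(D \cup \{z\})$ exists and depends only on $\tp(D^+)$.
\end{itemize}
\end{proposition}
\begin{proof}
Take the families $\Scal_j$ of Lemma~\ref{lem:split}, and let $\Tcal_j$ consist of the small members of~$\Scal_j$. By Lemma~\ref{lem:compact}, Lemma~\ref{lem:ultra} applies and gives blocks $E_0 < E_1 < \cdots$. By Lemma~\ref{lem:split}(b), their union has an $A$-good subset~$H$.

The blocks are small and $\mu(\max E_j) \leq \min E_{j+1}$. So two elements $x < y$ of $H$ lie in the same block if and only if $\mu(x) > y$. Hence $\tp(D^+)$ determines the profile of~$D$. For large $z \in H$, the profile of $D \cup \{z\}$ is that of $D$ followed by the type of a singleton. This gives (a) and~(b).

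The same description of the blocks shows that~\eqref{eq:T} holds for $\mu$ on $H$ when $z = \omega$. For fixed $w < x < y$ in~$H$, it therefore holds for all large~$z$. Apply Lemma~\ref{lem:easy}(b) to the property of not being a four-element counterexample to~\eqref{eq:T}. The resulting subset of $H$ is as required.
\end{proof}

\begin{theorem}\label{thm:star}
$(\star_n)$ holds for every $n \geq 1$.
\end{theorem}
\begin{proof}
For $n = 1$, take the elements of $X$ whose singletons have a fixed color occurring infinitely often.

Assume $(\star_n)$, and let $A, X, g$ be as in $(\star_{n+1})$. Apply Proposition~\ref{prop:canonical} to $g$ to obtain~$H$. By part~(b) and~\eqref{eq:limit}, there is a map $\theta$ on the types of size at most $n+1$ such that, for each $D \subseteq H$ of size at most~$n$ and all large $z \in H$,
\[
g(D \cup \{z\}) = \theta(\tp(D^+)) = \theta(\tp(D \cup \{z\})).
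\]
The property ``$|E| > n+1$ or $g(E) = \theta(\tp(E))$'' is $A$-decidable. By Lemma~\ref{lem:easy}(b), it holds for all non-empty finite subsets of some $A$-good subset of~$H$. On that subset, $g$ is $(n+1)$-canonical.
\end{proof}

\begin{theorem}\label{thm:avoid}
$\scart^n_k$ admits strong cone avoidance, and $\cart^n_k$ admits cone avoidance. In both cases the solution can be taken $Z$-good, with witness $\rho = \mu$.
\end{theorem}
\begin{proof}
Extend $f : [\omega]^n \to k$ by the color $0$ to sets of other sizes. Proposition~\ref{prop:canonical}, for $A = Z$ and $X = \omega$, gives a $Z$-good, strongly $\mu$-transitive set $H$ on which $f(D)$ depends only on $\tp(D^+)$. By Lemma~\ref{lem:graphs}, it depends only on $\Lcal_n(\mu, D)$.

If $f$ is $Z$-computable, apply $(\star_n)$ to the oracle $Z \oplus H$, the set $H$ and the coloring~$f$. We get a $Z$-good subset of $H$ on which $f(D)$ depends only on $\tp(D)$, hence only on $\Pcal_n(\mu, D)$.
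\end{proof}

\subsection{Maximality}
We now show that a good set contains a copy of every finite strongly transitive set. Throughout, $\rho$ is any strongly increasing function.

\begin{lemma}\label{lem:gap}
Let $E_0 < E_1 < \{t\}$, where $E_0, E_1$ are finite and non-empty and $t \leq \omega$. If $\rho_t(\max E_0) \leq \min E_1$, then $\tp_\rho(E_0 \cup \{t\})$ and $\tp_\rho(E_1 \cup \{t\})$ determine $\tp_\rho(E_0 \cup E_1 \cup \{t\})$, by a rule independent of~$\rho$.
\end{lemma}
\begin{proof}
Two kinds of triples $x < y < z$ remain to be decided. If $x \in E_0$ and $y \in E_1$, then $\rho_z(x) \leq \rho_t(\max E_0) \leq y$. If $x, y \in E_0$ and $z \in E_1$, then $\rho_t(y) \leq z$. In that case, monotonicity and~\eqref{eq:I}, applied to $x < y < z < t$, show that $\rho_z(x) > y$ if and only if $\rho_t(x) > y$.
\end{proof}

\begin{lemma}\label{lem:copy}
Let $E < \{t\}$ be finite, with $t \leq \omega$, and suppose that $\rho$ satisfies~\eqref{eq:T} on $E \cup \{t\}$. Every $Z$-good set $X$ has a finite subset $F$ with $\tp(F^+) = \tp_\rho(E \cup \{t\})$.
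\end{lemma}
\begin{proof}
We use induction on~$|E|$, the case $E = \emptyset$ being trivial.

Suppose first that $\rho_t(u) \leq v$ for some consecutive elements $u < v$ of~$E$. Cut $E$ between them into $E_0 < E_1$. By induction, find $F_0, F_1 \subseteq X$ with $\tp(F_i^+) = \tp_\rho(E_i \cup \{t\})$, choosing $F_1$ above $\max F_0$ and $\mu(\max F_0)$. By Lemma~\ref{lem:gap}, for $\rho$ and for~$\mu$, the set $F = F_0 \cup F_1$ works.

Otherwise~\eqref{eq:T} gives $\rho_t(x) > y$ for all $x < y$ in~$E$. It then suffices to find a small $F \subseteq X$ with $\tp(F) = \tp_\rho(E)$. Apply the induction hypothesis to $E \setminus \{\max E\}$, with $\max E$ in the role of~$t$. For each~$x$, it gives $F' \subseteq X \setminus [0,x)$ such that $\tp(F'^+) = \tp_\rho(E)$. By~\eqref{eq:limit}, adding a large element of $X$ to $F'$ produces a subset of $X \setminus [0,x)$ of type $\tp_\rho(E)$. So $Z \oplus X$ can search for such a subset~$F_x$. By Lemma~\ref{lem:easy}(a) with $b(x) = \max F_x$, some $F_x$ is small.
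\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:avoid} gives the first assertions of (a) and~(b). It also gives the implications from right to left, since both avoidance properties pass downward along~$\leq_{id}$.

Suppose that $\rt^n_k(W) \not\leq_{id} \scart^n_k$. Then some $\scart^n_k$-solution to some~$f$, with witnesses $\rho$ and~$\chi$, has a finite subset $E$ which $f$-satisfies a pattern $P \in W$. Take $Z = \emptyset$ and $C = \emptyset'$, and consider the instance $g(D) = \chi(\Lcal_n(\mu, D))$. An infinite set $Y$ which does not compute $\emptyset'$ is $Z$-good. By Lemma~\ref{lem:copy}, it has a subset $F$ with $\tp(F^+) = \tp_\rho(E^+)$. The increasing bijection from $E^+$ to $F^+$ preserves the types of subsets, so by Lemma~\ref{lem:graphs} it carries $f$ on $[E]^n$ to $g$ on $[F]^n$. Hence $F$ $g$-satisfies~$P$. Thus every $\rt^n_k(W)$-solution to $g$ computes~$\emptyset'$, and strong cone avoidance fails.

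If $\rt^n_k(W) \not\leq_{id} \cart^n_k$, the same argument applies to $g(D) = \chi(\Pcal_n(\mu, D))$. This instance is computable, so cone avoidance fails.
\end{proof}

\section{Promise problems and non-arithmetical cones}\label{sect:variants}

Two further criteria of~\cite{Patey} follow from the same lemmas.

\subsection{Promise Ramsey-like theorems}
The \emph{promise} problem $\rt^n_k(V,W)$ is the restriction of $\rt^n_k(W)$ to the instances $f$ such that $\omega$ $f$-avoids~$V$. Say that a map $\chi$ \emph{excludes} $V$ if, for every~$f$, every $\scart^n_k$-solution to $f$ with witness $\chi$ $f$-avoids~$V$.

\begin{theorem}[Patey~\cite{Patey}]
$\rt^n_k(V,W)$ admits strong cone avoidance if and only if every $\chi$ which excludes $V$ also excludes~$W$. The same holds for cone avoidance, when exclusion is defined using $\cart^n_k$.
\end{theorem}
\begin{proof}
Let $H$ be a $Z$-good solution to $f$ with witnesses $\mu$ and~$\chi$. Then $H$ $f$-avoids a collection of patterns if and only if $\chi$ excludes that collection. One direction is the definition. The other follows from Lemma~\ref{lem:copy}, which copies into $H$ any finite counterexample to exclusion, as in the proof of Theorem~\ref{thm:main}.

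Assume the condition, and let $f$ be an instance. Take $H$ and $\chi$ from Theorem~\ref{thm:avoid}. Since $H$ $f$-avoids~$V$, the map $\chi$ excludes $V$ and hence~$W$. So $H$ is a solution.

Conversely, suppose that $\chi$ excludes $V$ but not~$W$. Take $Z = \emptyset$ and $C = \emptyset'$, and let $X = \{x_0 < x_1 < \cdots\}$ be $Z$-good and strongly $\mu$-transitive, by Proposition~\ref{prop:canonical}. Then $g(I) = \chi(\Lcal_n(\mu, \{x_i : i \in I\}))$ is an instance of $\rt^n_k(V,W)$. If $Y$ is a solution, the first paragraph shows that $\{x_i : i \in Y\}$ is not $Z$-good. So $X \oplus Y$ computes~$\emptyset'$, although $X$ does not. For cone avoidance, use $\Pcal_n$ instead of~$\Lcal_n$, which makes $g$ computable in~$X$.
\end{proof}

\subsection{Strongly avoiding non-arithmetical cones}
Here strong cone avoidance is required only when $C$ is not arithmetical in~$Z$. For an arbitrary $\rho : \omega \to \omega^+$, a set is \emph{$\rho$-transitive} if all its triples $x < y < z$ satisfy: $\rho(x) > z$ if and only if $\rho(x) > y$ and $\rho(y) > z$. The graph $\Vcal_n(\rho, D)$ has only the edges $\{p,p+1\}$ such that $\rho(x_p) \leq x_{p+1}$.

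\begin{statement}
$\arithrt^n_k$: Given $f : [\omega]^n \to k$, there are a function $\rho$ and an infinite $\rho$-transitive set on which $f(D)$ depends only on $\Vcal_n(\rho, D)$.
\end{statement}

We use one more classical fact, due to Jockusch~\cite{Jockusch}: every $Z$-arithmetical finite coloring of the $m$-subsets of an infinite $Z$-arithmetical set has an infinite $Z$-arithmetical homogeneous subset.

\begin{theorem}[Patey~\cite{Patey}]
$\arithrt^n_k$ admits strong cone avoidance for non-arithmetical cones, and $\rt^n_k(W)$ does if and only if $\rt^n_k(W) \leq_{id} \arithrt^n_k$.
\end{theorem}
\begin{proof}
Let $C$ be non-arithmetical in~$Z$. Run the proof of Lemma~\ref{lem:split} with $A = Z$ and $X = \omega$, diagonalizing only against~$C$, and with ``infinite $Z$-arithmetical'' replacing ``$A$-good'' in the choice of the $X_j$ and in~(a). Every set including a member of each $\Scal_j$ then has an infinite subset $H$ with $C \not\leq_T Z \oplus H$.

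Replace $\mu$ by the zero function, so that the type of a set is just its size. The proof of Lemma~\ref{lem:ultra} is unaffected, and its hypothesis holds for $\Tcal_j = \Scal_j$. Otherwise, the $\Pi^0_1(Z \oplus X_j)$ class of colorings which are $n$-canonical on no member of $\Scal_j$ would have a $Z$-arithmetical element, its leftmost path. By $n$ applications of Jockusch's theorem, this coloring would be $n$-canonical on an infinite $Z$-arithmetical subset of~$X_j$, contradicting~(a). Given~$f$, we thus obtain blocks $E_j$ and an infinite $H \subseteq \bigcup_j E_j$ with $C \not\leq_T Z \oplus H$, on which $f(D)$ depends only on the sequence of sizes of the pieces of~$D$. Any $\rho$ with $\rho(x) = \min E_{j+1}$ for $x \in E_j$ witnesses that $H$ is a solution.

It remains to prove maximality. Suppose that a finite $\rho$-transitive set $E$ satisfies a pattern $P \in W$ for the coloring $D \mapsto \chi(\Vcal_n(\rho, D))$. By transitivity, $E$ is divided into consecutive parts, such that $x < y$ lie in the same part exactly when $\rho(x) > y$. Let $\nu(x)$ be the least bound on the running times of the convergent computations $\Phi_e^{\emptyset^{(i)}}(e)$ with $e, i \leq x$. Every function which eventually dominates $\nu$ computes~$\emptyset^{(\omega)}$.

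Let $Y$ be an infinite set which does not compute~$\emptyset^{(\omega)}$. For each $r \geq 1$, there are infinitely many $x$ such that the $r$th element of $Y \setminus [0,x)$ is below~$\nu(x)$. We can therefore copy the parts of $E$ into $Y$ one at a time, each inside an interval $[x, \nu(x))$, and each beyond the previous copies and their $\nu$-values. The union of the copies satisfies $P$ for the coloring $D \mapsto \chi(\Vcal_n(\nu, D))$. So all $\rt^n_k(W)$-solutions to this coloring compute~$\emptyset^{(\omega)}$.
\end{proof}

\section{Applications}\label{sect:applications}

The thin set bound which is the main input of~\cite{Patey} can now be read off from the classification. The Catalan numbers are given by $d_0 = 1$ and $d_n = \sum_{i=1}^n d_{i-1} d_{n-i}$.

\begin{corollary}[Cholak and Patey~\cite{CP}]
For $n \geq 1$, $\rt^n_{<\infty, d_n}$ admits strong cone avoidance, and $\rt^n_{<\infty, d_{n-1}}$ admits cone avoidance.
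\end{corollary}
\begin{proof}
Let $a_n$ be the number of types $\tp_\rho(E \cup \{t\})$ as in Lemma~\ref{lem:copy}, with $|E| = n$. The solutions built in Theorem~\ref{thm:avoid} use at most $a_n$ and $a_{n-1}$ colors, respectively. So it suffices to prove $a_n \leq d_n$.

Given a non-empty~$E$, let $E_0$ be its longest initial segment in which consecutive elements $u < v$ satisfy $\rho_t(u) > v$, and let $i = |E_0|$. By~\eqref{eq:T}, the type of $E_0 \cup \{t\}$ is determined by that of~$E_0$, for which there are at most $a_{i-1}$ possibilities. Lemma~\ref{lem:gap} now gives $a_n \leq \sum_{i=1}^n a_{i-1} a_{n-i}$, and $a_0 = 1$.
\end{proof}

Since $d_1 = 1$, this includes the theorem of Dzhafarov and Jockusch and that of Seetapun, neither of which was used above.

\section{Open questions}\label{sect:questions}

Patey~\cite{Patey} also asked for classifications with respect to other weakness notions, such as not being of PA degree. Lemma~\ref{lem:ultra} does not depend on the weakness notion. On the other hand, Lemma~\ref{lem:compact} relies on the basis theorem, which fails for PA avoidance. We do not know whether this obstacle can be overcome.

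\begin{question}
Do Lemmas~\ref{lem:split} and~\ref{lem:compact} have counterparts for PA avoidance, possibly with a finer notion of type?
\end{question}

\end{document}
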